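\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Biharmonic wave maps]{Biharmonic wave maps: A short proof of local wellposedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local wellposedness theorem of Herr, Lamm, Schmid and Schnaubelt for biharmonic wave maps into compact manifolds. It rests on one identity: the time derivative of the highest order energy is a smooth function on the phase space. This identity yields the a priori bound, the continuity in time and, through Taylor's formula, the continuous dependence on the data. The data are never regularized. The proof also lowers the exponent in the blow-up criterion from $2k$ to $2$.
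\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth compact Riemannian manifold $N$ without boundary, isometrically embedded in $\R^L$. A map $u:\R^n\times[0,T)\to N$ is a biharmonic wave map if it is stationary, among $N$-valued maps, for the action $\frac12\iint |u_t|^2-|\Delta u|^2\,dx\,dt$. This amounts to
\begin{equation}\label{eq:main}
\partial_t^2u+\Delta^2u\perp T_uN .
\end{equation}
The normal force that keeps $u$ on $N$ involves $\nabla^3u$, whereas the energy of the plate operator controls only $u_t$ and $\nabla^2u$. An iteration based on the linear energy estimate therefore loses a derivative.

For spherical targets, Fan and Ozawa \cite{FO} found regularity criteria, and Herr, Lamm and Schnaubelt \cite{HLS} constructed global weak solutions. The local theory for general $N$ is due to Herr, Lamm, Schmid and Schnaubelt \cite{HLSS}. Schmid used it to prove global regularity for $n\le 2$ in \cite{S1}, and he treated small data in a critical Besov space for $n\ge3$ and a class of analytic targets in \cite{S2}.

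Our purpose is a simpler proof of the main theorem of \cite{HLSS}. Let $k>\lfloor\frac n2\rfloor+2$ be an integer. We call $(u_0,u_1)$ \emph{admissible} if $u_0(x)\in N$ and $u_1(x)\in T_{u_0(x)}N$ for a.e.\ $x\in\R^n$, and
\[
(\nabla u_0,u_1)\in H^{k-1}(\R^n)\times H^{k-2}(\R^n).
\]

\begin{Th}\label{thm}
Let $(u_0,u_1)$ be admissible.
\begin{itemize}
\item[(a)] There are a maximal existence time
\[
T_*=T_*(u_0,u_1)>T(\|\nabla u_0\|_{H^{k-1}},\|u_1\|_{H^{k-2}})>0
\]
and a unique solution $u:\R^n\times[0,T_*)\to N$ of \eqref{eq:main} with $u(0)=u_0$, $u_t(0)=u_1$ and
\[
u-u_0\in C([0,T_*),H^k)\cap C^1([0,T_*),H^{k-2}).
\]
\item[(b)] For each $T_0\in(0,T_*)$ there is $R_0>0$ such that $T_*(\tilde u_0,\tilde u_1)>T_0$ for all admissible data with
\[
\|(\tilde u_0-u_0,\tilde u_1-u_1)\|_{H^k\times H^{k-2}}\le R_0 .
\]
On this set, with the distance of $H^k\times H^{k-2}$, the solution map $(\tilde u_0,\tilde u_1)\mapsto(\tilde u-u_0,\tilde u_t)$ is continuous into $C([0,T_0],H^k\times H^{k-2})$.
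\item[(c)] If $T_*<\infty$, then for every $p\ge2$
\begin{equation}\label{eq:blowup}
\int_0^{T_*}\|\nabla u(t)\|_{L^\infty}^p+\|u_t(t)\|_{L^\infty}^p\,dt=\infty .
\end{equation}
\end{itemize}
If the data are smooth and $\nabla u_0$, $u_1$ have compact support, then $u$ is smooth on $\R^n\times[0,T_*)$.
\end{Th}

This contains \cite[Theorem 1.1]{HLSS}, where (c) is stated for $p=2k$. The proof given there solves a damped equation by maximal parabolic regularity, starting from smoothed data, and estimates the expanded nonlinearity case by case. It passes to the limit by compactness and bounds differences of solutions in $H^{k-1}\times H^{k-3}$. Part (b) comes from the method of Bona and Smith \cite{BS}. That step needs $N$-valued approximations of the data with rates, bounds in $H^{k+1}\times H^{k-1}$, and a second difference estimate in $H^k\times H^{k-2}$. The general approach to continuous dependence by frequency envelopes \cite{IT,ABITZ} also passes through regularized data and higher norms.

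We keep the damping and base the rest on two observations.

First, the force is normal to $N$ and the velocity is tangent. After differentiation, the tangential part of the force and the normal part of the velocity are commutators with the tangent projection, and each gains a derivative. For the state $U=(u,u_t)$ and the quadratic energy $E$ of order $k$ this gives
\begin{equation}\label{eq:idea}
\tfrac{d}{dt}E(U)=2F_0(U),
\end{equation}
where $F_0$ is a \emph{smooth function on the space of the data}, with no loss of derivatives.

Second, such an identity turns weak continuity of the flow into strong continuity. Suppose that the differences $W^j=U^j-U$ of solutions tend to zero weakly. In the expansion
\[
F_0(U^j)-F_0(U)=dF_0(U)W^j+O(\|W^j\|^2)
\]
the linear term disappears in the limit, and Gronwall's lemma absorbs the quadratic one. Hence the nonlinearities of two solutions have to be compared only at the level of $H^2\times L^2$. That one estimate also gives uniqueness and the convergence of the damped solutions.

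Several ingredients are borrowed. The damping, the cancellation between normal force and tangent velocity, and the use of an energy equality for continuity in time come from \cite{HLSS}; for spheres the cancellation goes back to \cite{FO}. The chain rule form \eqref{eq:chain} of the nonlinearity appears in \cite{S2}, and an $H^2\times L^2$ difference estimate for $n\le3$ in \cite{S1}. Lemma~\ref{lem:split} uses a form of Friedrichs' commutator lemma \cite{F}. Deducing strong from weak convergence by an energy equation is known from the work of Ball \cite{B}. There the nonlinear terms of the energy equation are weakly continuous, a property which we replace by the above expansion. We invoke no result of these papers. Apart from textbook facts, we only use the inequalities of Sobolev and Gagliardo--Nirenberg.

Section~\ref{sec:prelim} sets up the equation, and Section~\ref{sec:damped} solves its damped version. We prove \eqref{eq:idea} in Section~\ref{sec:energy} and the difference estimate in Section~\ref{sec:unique}. Parts (a) and (c) follow in Section~\ref{sec:proof}, and part (b) in Section~\ref{sec:flow}.

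\section{Notation and preliminaries}\label{sec:prelim}

Put $m=k-2$, so that $m$ is an integer with $m>n/2$. Function spaces are taken over $\R^n$. The bracket $\ip\cdot\cdot$ is the $L^2$ product or the pairing of $H^{-s}$ with $H^s$, and $\ip fg_{H^m}=\sum_{|\alpha|\le m}\ip{\partial^\alpha f}{\partial^\alpha g}$. We write $[A,B]=AB-BA$, and $\star$ for a bilinear product with constant coefficients. Constants implicit in $\lesssim$ depend only on $N$, $n$ and $k$. We use the Banach spaces
\[
Y=\{u\in L^\infty:\nabla u\in H^{m+1}\},\qquad X=Y\times H^m,\qquad \cH=H^{m+2}\times H^m,
\]
where $\|u\|_Y=\|u\|_{L^\infty}+\|\nabla u\|_{H^{m+1}}$. Note that $Y\hookrightarrow W^{2,\infty}$ and $\cH\hookrightarrow X$. For $U=(u,v)\in X$ let
\[
E(U)=\|\nabla u\|_{L^2}^2+\|\Delta u\|_{H^m}^2+\|v\|_{H^m}^2 .
\]
This is comparable to $\|\nabla u\|_{H^{m+1}}^2+\|v\|_{H^m}^2$, so $\|U\|_X^2\lesssim 1+E(U)$ if $u$ is $N$-valued. Since $E$ is a quadratic form, all $U\in X$ and $W\in\cH$ satisfy
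\begin{equation}\label{eq:polar}
E(W)=E(U+W)-E(U)-dE(U)W,\qquad \|W\|_{\cH}^2\lesssim E(W)+\|W\|_{L^2\times L^2}^2 .
\end{equation}

We need two classical product estimates. For integers $0\le r,s\le m$ with $r+s\ge m$,
\begin{equation}\label{eq:prod}
\|fg\|_{H^{r+s-m}}\lesssim\|f\|_{H^r}\|g\|_{H^s}.
\end{equation}
The case $r+s=m$ follows from the inequalities of H\"older and Sobolev, and the others from the Leibniz rule. In particular, functions in $H^m$, like those in $W^{1,\infty}$, act boundedly on $H^1$ and by duality on $H^{-1}$. Next, if $|\alpha_1|+\dots+|\alpha_l|=s$, $f_i\in L^\infty$ and $\nabla^sf_i\in L^2$, then
\begin{equation}\label{eq:moser}
\|\partial^{\alpha_1}f_1\cdots\partial^{\alpha_l}f_l\|_{L^2}\le C_{n,l,s}\sum_i\|\nabla^sf_i\|_{L^2}\prod_{j\ne i}\|f_j\|_{L^\infty}.
\end{equation}
This is Moser's estimate. It follows from H\"older's inequality and the Gagliardo--Nirenberg inequality $\|\nabla^jf\|_{L^{2s/j}}\le C\|f\|_{L^\infty}^{1-j/s}\|\nabla^sf\|_{L^2}^{j/s}$ for $0<j\le s$, see \cite{N}.

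For $a\in Y$ and $|\alpha|\le m$, the commutator $[\partial^\alpha,a]f$ is a combination of the products $\partial^\beta a\,\partial^{\alpha-\beta}f$ with $0\ne\beta\le\alpha$, and $\partial^\beta a\in H^{m+1-|\beta|}$. Thus \eqref{eq:prod} gives
\begin{equation}\label{eq:comm}
\|[\partial^\alpha,a]f\|_{L^2}\lesssim\|a\|_Y\|f\|_{H^{m-1}},\qquad
\|[\partial^\alpha,a]f\|_{H^1}\lesssim\|a\|_Y\|f\|_{H^m}.
\end{equation}
It follows that multiplication $Y\times H^s\to H^s$ is bounded for $s=m-1$ and $s=m$.

Call a map between Banach spaces \emph{regular} if it is $C^\infty$ and if it and each of its derivatives are bounded on bounded sets. Bounded multilinear maps are regular, and so are compositions of regular maps.

\begin{Lemma}\label{lem:comp}
For $\phi\in C_c^\infty(\R^L)$ the map $u\mapsto\phi(u)$ is regular from $Y$ to $Y$, and
\begin{equation}\label{eq:comp}
\|\nabla(\phi(u))\|_{H^{m+1}}\le C_\phi(1+\|u\|_{L^\infty})^{m+1}\|\nabla u\|_{H^{m+1}}.
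\end{equation}
If $u,\tilde u$ range over a bounded subset of $Y$ and $u-\tilde u\in L^2$, then $\|\phi(u)-\phi(\tilde u)\|_{H^2}\le C\|u-\tilde u\|_{H^2}$.
\end{Lemma}

\begin{proof}
The chain rule and \eqref{eq:moser} give \eqref{eq:comp}, so the map is bounded on bounded sets for every $\phi$. By \eqref{eq:moser}, multiplication $Y\times Y\to Y$ is bounded as well. Hence
\[
\phi(u+w)-\phi(u)-d\phi(u)w=\int_0^1(1-\theta)\,d^2\phi(u+\theta w)(w,w)\,d\theta
\]
is $O(\|w\|_Y^2)$ in $Y$. The derivative is therefore multiplication by $d\phi(u)$, which is a composition of the same kind, and regularity follows by induction. Finally, $\phi(u)-\phi(\tilde u)=a\,(u-\tilde u)$, where $a=\int_0^1d\phi(\tilde u+\theta(u-\tilde u))\,d\theta$ is bounded in $W^{2,\infty}$.
\end{proof}

Choose $\pi\in C_c^\infty(\R^L,\R^L)$ equal to the nearest point projection in a neighborhood of $N$, and put $P_p=d\pi(p)$. For $p\in N$ this is the orthogonal projection onto $T_pN$. For $\eps\in[0,1]$ and $U=(u,v)\in X$ define
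\[
\cL_\eps=\partial_t^2+\Delta^2-\eps\Delta\partial_t,\qquad
\cN_\eps(U)=d^2\pi(u)(v,v)+S(u)-\eps[\Delta,P_u]v,
\]
where $[\Delta,P_u]v=(\Delta P_u)v+2\nabla P_u\cdot\nabla v$ and
\begin{equation}\label{eq:S}
S(u)=\sum_{j=1}^n[\Delta\partial_j,P_u]\partial_ju=\sum_{i=1}^3\nabla^iP_u\star\nabla^{4-i}u .
\end{equation}
Here $\nabla^iP_u$ denotes derivatives of the function $x\mapsto P_{u(x)}$, which we never need to expand.

\begin{Lemma}\label{lem:N}
The map $\cN_\eps:X\to H^{m-1}$ is regular, with bounds independent of $\eps\in[0,1]$. If $U,\tilde U$ range over a bounded subset of $X$ and $u-\tilde u\in L^2$, then
\begin{equation}\label{eq:Nlip}
\|\cN_0(U)-\cN_0(\tilde U)\|_{H^{-1}}\le C\|U-\tilde U\|_{H^2\times L^2}.
\end{equation}
\end{Lemma}

\begin{proof}
Each product in $v\otimes v$, $S(u)$ and $[\Delta,P_u]v$ has one factor in $H^m$ and the other in $H^{m-1}$. So the first claim follows from Lemma~\ref{lem:comp}, \eqref{eq:prod} and $Y\cdot H^{m-1}\subset H^{m-1}$.

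For \eqref{eq:Nlip}, the difference of the terms $d^2\pi(u)(v,v)$ is pointwise at most $C|U-\tilde U|$. The difference $S(u)-S(\tilde u)$ consists of products $\nabla^ia\star\nabla^{4-i}b$, where $(a,b)$ is $(u,P_u-P_{\tilde u})$ or $(P_{\tilde u},u-\tilde u)$. In both cases $\|a\|_Y\le C$ and $\|b\|_{H^2}\le C\|u-\tilde u\|_{H^2}$. For $i=1,2,3$ these products are of the types $H^m\cdot H^{-1}$, $H^m\cdot L^2$ and $H^{m-1}\cdot H^1$, all of which are bounded in $H^{-1}$.
\end{proof}

Let $Z_T$ be the set of maps $u$ on $\R^n\times[0,T]$ with
\[
u(0)\in Y,\qquad u-u(0)\in L^\infty(0,T;H^{m+2})\cap W^{1,\infty}(0,T;H^m).
\]
For a time-dependent map we always write $U=(u,u_t)$. If $U\in C([0,T],X)$, then $u\in Z_T$. For $u\in Z_T$, the matrix $P_u$ is Lipschitz in $(x,t)$, and $\cL_\eps u$ is a sum of first order space-time derivatives of $L^2$ functions. So $P_u\cL_\eps u$ is a well-defined distribution and the product rule applies. From $\partial_t\pi(u)=P_uu_t$ and $\partial_j\pi(u)=P_u\partial_ju$ we obtain
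\begin{equation}\label{eq:chain}
\cL_\eps(\pi(u))=P_u\cL_\eps u+\cN_\eps(U).
\end{equation}
If $u\in Z_T$ is $N$-valued, this reads $\cN_\eps(U)=(I-P_u)\cL_\eps u$. Every such map, whether or not it solves an equation, thus satisfies
\begin{equation}\label{eq:orth}
P_u\,\cN_\eps(U)=0,\qquad P_uu_t=u_t .
\end{equation}
An \emph{$\eps$-solution} on $[0,T]$ is an $N$-valued $u\in Z_T$ with $P_u\cL_\eps u=0$, or equivalently
\begin{equation}\label{eq:eps}
\cL_\eps u=\cN_\eps(U).
\end{equation}
For $\eps=0$ this is \eqref{eq:main}. An $\eps$-solution has $u_{tt}\in L^\infty(0,T;H^{m-2})$. Hence $U(t)$ is defined for every $t$, and $U-U(0)$ is weakly continuous in $\cH$.

\section{Existence for the damped equation}\label{sec:damped}

In this section $\eps\in(0,1]$ is fixed. The linear problem is then a complex heat equation.

\begin{Lemma}\label{lem:lin}
Let $\tau\le1$, $U_0=(u_0,u_1)\in X$ and $f\in C([0,\tau],H^{m-1})$. There is exactly one $u$ with $U\in C([0,\tau],X)$, $\cL_\eps u=f$ and $U(0)=U_0$. It satisfies
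\[
\|U\|_{C([0,\tau],X)}\le C_\eps\big(\|U_0\|_X+\sqrt\tau\,\|f\|_{C([0,\tau],H^{m-1})}\big).
\]
\end{Lemma}

\begin{proof}
Let $\mu=\frac\eps2+i\sqrt{1-\eps^2/4}$, so that $\mu+\bar\mu=\eps$ and $|\mu|=1$. Every $\mathbb C^L$-valued function can be written uniquely as $z=g-\bar\mu h$ with real $g,h$, and
\[
z_t-\mu\Delta z=(g_t+\Delta h-\eps\Delta g)-\bar\mu\,(h_t-\Delta g).
\]
Our problem is therefore equivalent to $z_t-\mu\Delta z=f$, $z(0)=u_1-\bar\mu\Delta u_0$ in $C([0,\tau],H^m)$. In one direction take $(g,h)=(u_t,\Delta u)$. In the other put $u=u_0+\int_0^tg\,ds$; then $h_t=\Delta g$ gives $\Delta u=h$, so $z$ controls $U-U_0$ in $C([0,\tau],\cH)$. By the Fourier transform, the unique solution is
\[
z(t)=e^{t\mu\Delta}z(0)+\int_0^te^{(t-s)\mu\Delta}f(s)\,ds .
\]
Here $e^{t\mu\Delta}$ is a strongly continuous contraction semigroup on $H^m$, and its norm from $H^{m-1}$ to $H^m$ is at most $C(\eps t)^{-1/2}$ for $t\le1$. This gives the continuity of $z$ and the estimate.
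\end{proof}

\begin{Prop}\label{prop:damped}
For $R>0$ there is $\tau=\tau(\eps,R)>0$ such that every admissible $U_0$ with $E(U_0)\le R$ is the initial value of an $\eps$-solution with $U\in C([0,\tau],X)$.
\end{Prop}

\begin{proof}
Send $V\in C([0,\tau],X)$ to the solution $U$ from Lemma~\ref{lem:lin} with $f=\cN_\eps(V)$. By Lemma~\ref{lem:N}, for small $\tau=\tau(\eps,R)$ this is a contraction of the closed ball of radius $C_\eps(\|U_0\|_X+1)$. The fixed point solves \eqref{eq:eps}.

It remains to see that $u$ is $N$-valued. Since $u_t$ is bounded, we may decrease $\tau$ so that $\bar u=\pi(u)$ is $N$-valued. Its state $\bar U=(\pi(u),P_uu_t)$ is bounded in $C([0,\tau],X)$ in terms of $\eps$ and $R$, and $\bar U(0)=U_0$. By \eqref{eq:chain} and \eqref{eq:eps} for $u$, and \eqref{eq:orth} for $\bar u$,
\[
\cL_\eps(\bar u-u)=P_u\,\cN_\eps(U)=P_u\,\cN_\eps(U)-P_{\bar u}\,\cN_\eps(\bar U).
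\]
The map $U\mapsto P_u\,\cN_\eps(U)$ is regular from $X$ to $H^{m-1}$. So Lemma~\ref{lem:lin} yields
\[
\|\bar U-U\|_{C([0,\tau],X)}\le C(\eps,R)\sqrt\tau\,\|\bar U-U\|_{C([0,\tau],X)},
\]
and $u=\bar u$ once $C(\eps,R)\sqrt\tau<1$.
\end{proof}

\section{The energy identity and the a priori estimate}\label{sec:energy}

A force in $H^{-1}$ cannot be paired with a velocity in $L^2$. The pairing does make sense if the tangential part of the force and the normal part of the velocity have one more derivative.

\begin{Lemma}\label{lem:split}
Let $\eps\in[0,1]$. Let $P(x,t)$ be a measurable field of symmetric matrices with $\sup_t\|P(t)\|_{W^{2,\infty}}<\infty$, and put $Q=I-P$. Suppose that $\cL_\eps y=f$ on $\R^n\times(0,T)$, where
\[
y_t,\ \Delta y,\ Pf\in L^\infty(0,T;L^2),\qquad f\in L^\infty(0,T;H^{-1}),\qquad Qy_t\in L^\infty(0,T;H^1).
\]
Then $y_t$ and $\Delta y$ are weakly continuous in $L^2$, and for all $t\in[0,T]$
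\[
\Big[\|y_t\|_{L^2}^2+\|\Delta y\|_{L^2}^2\Big]_0^t\le2\int_0^t\ip{Pf}{y_t}+\ip f{Qy_t}\,ds,
\]
with equality if $\eps=0$.
\end{Lemma}

\begin{proof}
The functions $g=y_t$ and $h=\Delta y$ satisfy $g_t=-\Delta h+\eps\Delta g+f$ and $h_t=\Delta g$. They are Lipschitz in $H^{-2}$ and bounded in $L^2$, hence weakly continuous in $L^2$. Let $K=(1-\delta\Delta)^{-1}$ with $0<\delta\le1$. Since $K$ is symmetric and $Kg$, $Kh$ are Lipschitz in $L^2$, the function $\ip g{Kg}+\ip h{Kh}$ is Lipschitz, and a.e.
\[
\tfrac12\tfrac d{dt}\big(\ip g{Kg}+\ip h{Kh}\big)=\eps\ip{\Delta g}{Kg}+\ip f{Kg}.
\]
The first term on the right is nonpositive. As $QK=KQ+[K,P]$, the second one is
\[
\ip f{Kg}=\ip{Pf}{Kg}+\ip f{KQg}+\ip f{[K,P]g}.
\]
Let $\delta\to0$. The operators $K$ are contractions which tend strongly to the identity on $L^2$ and on $H^1$. Moreover,
\[
[K,P]=\delta K\,[\Delta,P]\,K .
\]
Here $[\Delta,P]:L^2\to H^{-1}$ is bounded uniformly in $t$. The operators $\delta K:H^{-1}\to H^1$ are uniformly bounded and tend strongly to zero, because $\delta(1+|\xi|^2)/(1+\delta|\xi|^2)$ is at most $1$ and tends to zero pointwise. So $[K,P]g(t)\to0$ in $H^1$ for each $t$, with a uniform bound. Integration in time and dominated convergence finish the proof.
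\end{proof}

For $U=(u,v)\in X$ and $f\in H^{m-1}$ we set
\begin{align*}
B_u(f,v)&=\sum_{|\alpha|\le m}\Big(\ip{\partial^\alpha f}{[\partial^\alpha,P_u]v}-\ip{[\partial^\alpha,P_u]f}{\partial^\alpha v}\Big),\\
F_\eps(U)&=B_u(\cN_\eps(U),v)-\ip{\Delta u}v .
\end{align*}

\begin{Prop}\label{prop:energy}
The function $F_\eps:X\to\R$ is regular, with bounds independent of $\eps\in[0,1]$. Every $\eps$-solution on $[0,T]$ satisfies
\begin{equation}\label{eq:energy}
E(U(t))\le E(U(0))+2\int_0^tF_\eps(U(s))\,ds\qquad\text{for all }t\in[0,T],
\end{equation}
with equality if $\eps=0$.
\end{Prop}

\begin{proof}
By \eqref{eq:comm}, $B_u(f,v)$ is a bounded trilinear form in $(P_u,f,v)\in Y\times H^{m-1}\times H^m$. So $F_\eps$ is regular by Lemmas~\ref{lem:comp} and~\ref{lem:N}. For $|\alpha|\le m$ take $y=\partial^\alpha u$, $f=\partial^\alpha\cN_\eps(U)$ and $P=P_u$. Differentiating \eqref{eq:orth}, we find
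\[
Pf=-[\partial^\alpha,P_u]\,\cN_\eps(U),\qquad Qy_t=[\partial^\alpha,P_u]u_t .
\]
By \eqref{eq:comm} these functions are bounded in $L^2$ and $H^1$, respectively, so Lemma~\ref{lem:split} applies. Sum over $\alpha$ and add the integral of $\frac d{dt}\|\nabla u\|_{L^2}^2=-2\ip{\Delta u}{u_t}$.
\end{proof}

\begin{Lemma}\label{lem:uniform}
For $R>0$ there is $T(R)>0$ with the following property. If $\eps\in(0,1]$ and $U_0$ is admissible with $E(U_0)\le R$, then there is an $\eps$-solution on $[0,T(R)]$ with $U(0)=U_0$ and $E(U(t))\le R+1$.
\end{Lemma}

\begin{proof}
Choose $A>0$ with $|F_\eps(V)|\le A$ for all $\eps\in[0,1]$ and all admissible $V$ with $E(V)\le R+2$. Put $T(R)=1/(2A)$. Consider an $\eps$-solution starting at $U_0$ with $U\in C([0,T'],X)$, where $T'\le T(R)$. As long as $E(U)\le R+2$, inequality \eqref{eq:energy} gives $E(U)\le R+1$. By continuity the latter bound holds on all of $[0,T']$. We can thus reach $T(R)$ by applying Proposition~\ref{prop:damped} repeatedly with the fixed step $\tau(\eps,R+1)$.
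\end{proof}

The next bound is needed only for the blow-up criterion.

\begin{Lemma}\label{lem:tame}
If $U=(u,v)$ is admissible and $M=1+\|\nabla u\|_{L^\infty}+\|v\|_{L^\infty}$, then $|F_0(U)|\lesssim M^2E(U)$.
\end{Lemma}

\begin{proof}
Let $e=E(U)^{1/2}$ and $|\alpha|\le m$. The functions $\nabla u$ and $\nabla P_u$ are $O(M)$ in $L^\infty$, and $O(e)$ in $H^{m+1}$ by \eqref{eq:comp}. By \eqref{eq:S}, a derivative of $S(u)$ of order at most $m-1$ is a sum of products of two such functions, carrying at most $m+1$ derivatives in total. The same holds for $[\partial^\alpha,P_u]S(u)$ with three factors. Finally, $[\partial^\alpha,P_u]v$ and its gradient consist of products of $\nabla P_u$ and $v$ carrying at most $m$ derivatives. Hence \eqref{eq:moser} gives
\[
\|S(u)\|_{H^{m-1}}\lesssim Me,\qquad\|[\partial^\alpha,P_u]S(u)\|_{L^2}\lesssim M^2e,\qquad\|[\partial^\alpha,P_u]v\|_{H^1}\lesssim Me,
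\]
and so $|B_u(S(u),v)|\lesssim M^2e^2$.

The remaining part $G=d^2\pi(u)(v,v)$ of $\cN_0(U)$ lies in $H^m$. Writing out the commutators and using that $P_u$ is symmetric with $P_uv=v$, we get
\[
B_u(G,v)=\ip G{P_uv}_{H^m}-\ip{P_uG}v_{H^m}=\ip{\phi(u)(v,v)}v_{H^m},\qquad\phi=(I-d\pi)\,d^2\pi .
\]
By \eqref{eq:moser} for the factors $\phi(u),v,v$ and by \eqref{eq:comp}, we have $\|\phi(u)(v,v)\|_{H^m}\lesssim M^2e$. Since also $|\ip{\Delta u}v|\le e^2$, the claim follows.
\end{proof}

\section{Uniqueness}\label{sec:unique}

\begin{Lemma}\label{lem:diff}
Let $\eps,\tilde\eps\in[0,1]$. Let $u$ be an $\eps$-solution and $\tilde u$ an $\tilde\eps$-solution on $[0,T]$, with $E(U),E(\tilde U)\le R$ on $[0,T]$ and $u(0)-\tilde u(0)\in L^2$. Then
\[
\sup_{[0,T]}\|U-\tilde U\|_{H^2\times L^2}^2\le C(R,T)\big(\|U(0)-\tilde U(0)\|_{H^2\times L^2}^2+\eps+\tilde\eps\big).
\]
In particular, a $0$-solution is determined by its initial data.
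\end{Lemma}

\begin{proof}
Constants in this proof may depend on $R$. Put $w=u-\tilde u$, $f=\cN_0(U)-\cN_0(\tilde U)$ and
\[
D=\|w\|_{L^2}^2+\|\Delta w\|_{L^2}^2+\|w_t\|_{L^2}^2,
\]
which is comparable to $\|U-\tilde U\|^2_{H^2\times L^2}$. Since $m\ge1$, the function $w_t$ is bounded in $H^1$, and \eqref{eq:eps} gives $\cL_0w=f+r$ with $\|r\|_{H^{-1}}\le C(\eps+\tilde\eps)$. Lemma~\ref{lem:split}, for $\cL_0$ and with $P=0$, shows that $D$ is absolutely continuous and
\[
D'\le D+2\ip f{w_t}+C(\eps+\tilde\eps).
\]
Let $a=P_u-P_{\tilde u}$, so that $\|a\|_{H^1}\le CD^{1/2}$ by Lemma~\ref{lem:comp}. The relations \eqref{eq:orth} for $\cN_0$ hold for both maps. They yield $P_uf=-a\,\cN_0(\tilde U)$ and $(I-P_u)w_t=a\tilde u_t$. With \eqref{eq:prod} and \eqref{eq:Nlip} we conclude that
\begin{align*}
\ip f{w_t}&=-\ip{a\,\cN_0(\tilde U)}{w_t}+\ip f{a\tilde u_t}\\
&\le C\|a\|_{H^1}\big(\|\cN_0(\tilde U)\|_{H^{m-1}}\|w_t\|_{L^2}+\|f\|_{H^{-1}}\|\tilde u_t\|_{H^m}\big)\le CD .
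\end{align*}
Now apply Gronwall's lemma.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\emph{Existence.} Let $U_0=(u_0,u_1)$ be admissible with $E(U_0)\le R$, and let $u^\eps$ be the solutions from Lemma~\ref{lem:uniform} on $[0,T]$, $T=T(R)$. The functions $U^\eps-U_0$ are uniformly bounded in $\cH$. By Lemma~\ref{lem:diff} they converge in $C([0,T],H^2\times L^2)$ as $\eps\to0$. The limit defines an $N$-valued map $u\in Z_T$ with $U(0)=U_0$, and weak lower semicontinuity gives
\begin{equation}\label{eq:bound}
E(U(t))\le R+1\qquad\text{for }0\le t\le T(R).
\end{equation}
By Lemma~\ref{lem:N}, $\cN_\eps(U^\eps)\to\cN_0(U)$ in $H^{-1}$, uniformly in $t$. So $u$ is a $0$-solution.

\smallskip
\emph{Continuity in time.} Let $t\to s$ and $W=U(t)-U(s)$. Then $W$ tends to zero weakly in $\cH$ and strongly in $H^2\times L^2$. Also $E(U(t))\to E(U(s))$, by the equality in \eqref{eq:energy}. Hence \eqref{eq:polar} shows that $W\to0$ in $\cH$.

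\smallskip
\emph{The maximal solution.} Each $U(t)$ is admissible, so the construction can be restarted at any time, including $T(R)$. By Lemma~\ref{lem:diff} the local solutions fit together to a unique maximal one, with $T_*>T(R)$. This proves (a).

\smallskip
\emph{Blow-up.} Suppose that $T_*$ and the integral in \eqref{eq:blowup} are finite for some $p\ge2$. Then $M(t)=1+\|\nabla u(t)\|_{L^\infty}+\|u_t(t)\|_{L^\infty}$ belongs to $L^2(0,T_*)$. Proposition~\ref{prop:energy}, Lemma~\ref{lem:tame} and Gronwall's lemma give
\[
E(U(t))\le R\exp\Big(C\int_0^{T_*}M(s)^2\,ds\Big)=:R'\qquad\text{for }t<T_* .
\]
Restarting at a time $t>T_*-T(R')$ extends $u$ beyond $T_*$. This contradiction proves (c).

\smallskip
\emph{Smooth data.} The data in the last assertion of the theorem are admissible for every $k>\lfloor\frac n2\rfloor+2$. By uniqueness and (c), the time $T_*$ does not depend on $k$. Thus $u-u_0\in C^1([0,T_*),H^s)$ for all $s$. The equation $u_{tt}=-\Delta^2u+\cN_0(U)$ and Lemma~\ref{lem:N} then give all higher time derivatives by induction.

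\section{Continuity of the flow map}\label{sec:flow}

\begin{Prop}\label{prop:flow}
Let $U_0$ and $U_0^j$ be admissible with $U_0^j-U_0\to0$ in $\cH$, and let $0<T_0<T_*(U_0)$. Then $T_*(U_0^j)>T_0$ for large $j$, and the solutions satisfy $U^j-U\to0$ in $C([0,T_0],\cH)$.
\end{Prop}

\begin{proof}
Choose $R>\max_{[0,T_0]}E(U)$ and divide $[0,T_0]$ into finitely many intervals of length $T\le T(R)$. It suffices to treat $[0,T]$, since the conclusion at time $T$ is the hypothesis for the next interval. For large $j$ we have $E(U_0^j)\le R$. Then $T_*(U_0^j)>T$ and $U^j$ satisfies \eqref{eq:bound}. By Lemma~\ref{lem:diff}, the differences $W^j=U^j-U$ tend to zero in $C([0,T],H^2\times L^2)$, and they are bounded in $C([0,T],\cH)$.

It follows that, for every continuous $\ell:[0,T]\to\cH^*$,
\begin{equation}\label{eq:weak}
\sup_{t\in[0,T]}|\ell(t)W^j(t)|\to0 .
\end{equation}
Indeed, let the supremum be attained at $t_j$. Along any subsequence on which $t_j$ converges, $\ell(t_j)$ converges in norm and $W^j(t_j)$ tends to zero weakly in $\cH$.

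Since $F_0$ is regular on all of $X$, Taylor's formula gives
\[
F_0(U^j)-F_0(U)\le dF_0(U)W^j+C\|W^j\|_{\cH}^2
\]
on $[0,T]$, with $C$ independent of $j$. We combine this with \eqref{eq:polar} and the equality \eqref{eq:energy} for $U^j$ and $U$:
\begin{align*}
E(W^j(t))&=E(U^j(t))-E(U(t))-dE(U(t))W^j(t)\\
&\le E(U_0^j)-E(U_0)-dE(U(t))W^j(t)+2\int_0^tdF_0(U)W^j\,ds+2C\int_0^t\|W^j\|_{\cH}^2\,ds .
\end{align*}
The maps $t\mapsto dE(U(t))$ and $t\mapsto dF_0(U(t))$ are continuous into $X^*$, hence into $\cH^*$. By \eqref{eq:weak} and $E(U_0^j)\to E(U_0)$, the sum of the terms before the last integral tends to zero uniformly in $t$. The inequality in \eqref{eq:polar} now yields
\[
\|W^j(t)\|_{\cH}^2\le\eta_j+C'\int_0^t\|W^j(s)\|_{\cH}^2\,ds,\qquad t\in[0,T],
\]
with numbers $\eta_j\to0$. By Gronwall's lemma, $\sup_{[0,T]}\|W^j\|_{\cH}^2\le\eta_je^{C'T}\to0$.
\end{proof}

The first assertion of Proposition~\ref{prop:flow} provides the radius $R_0$ in part (b). The second one, applied at each admissible point of that ball, gives the continuity of the solution map. This completes the proof of Theorem~\ref{thm}.

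\end{document}
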